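\documentclass[twocolumn,nofootinbib,prl]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle {#1} \rangle}
\newcommand{\ord}[1]{\mathcal{O}{(#1)}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sth}{\sigma_{\rm th}}

\begin{document}

\pagestyle{plain}

\title{Dark Matter That Turns On Its Own Leptophilic Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

A thermal relic can give a large and leptonic annihilation signal if its
couplings grow with time. To escape microwave background limits the growth
must follow recombination, and quantum corrections then ordinarily require
a tuning of some 45 orders of magnitude. We present a technically natural
model in which the growth is a consequence of freeze out. A cyclic symmetry
among $N$ Dark Matter (DM) species keeps the potential of the controlling
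field flat. Freeze out selects the most weakly coupled species, and their
density leaves the field at the top of a matter-induced potential. We obtain
the boost in closed form and bound the nonlinear evolution from both sides.
For 500~GeV DM, the rate at recombination is within 20\% of the thermal one
for every initial field value. For 99.8\% of these values it is over 100 times
thermal, and over 99\% leptonic, at all red-shifts $z\le 4$.

\end{abstract}
\maketitle

Galactic dynamics, large scale structure, and the Cosmic Microwave Background
(CMB) agree that about a quarter of the cosmic energy density is Dark Matter
(DM) \cite{Planck}. The Standard Model (SM) has no particle that can play this
role. Weakly Interacting Massive Particles (WIMP's) remain attractive
candidates because one number fixes their abundance: freeze out with
$\vev{\sigma v}=\sth\simeq 2.2\times10^{-26}$~cm$^3$/s leaves the observed
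amount \cite{Steigman}.

The same annihilation can be sought in cosmic rays. The positron excess seen
by PAMELA and AMS-02 \cite{positrons} may well come from pulsars
\cite{pulsars}, and gamma rays restrict its DM interpretation \cite{Kopp}.
It nonetheless raises a general question. Can a thermal relic {\it (i)}
annihilate $\ord{100}$ times faster today than at freeze out, and {\it (ii)}
do so almost entirely into leptons? The CMB adds the bound \cite{Planck}
\beq
f_{\rm eff}\vev{\sigma v}/m<3.2\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}},
\label{planck}
\eeq
where $m$ is the DM mass and $f_{\rm eff}\approx0.2$ for the final states
considered below \cite{Slatyer}. At $m=500$~GeV this limits a constant boost
to about 35. Hence {\it (iii)} the enhancement must arise after recombination.

Davoudiasl proposed that {\it (i)} and {\it (ii)} reflect a coupling to
leptons that grows as the DM wave-function drifts along an extra dimension
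\cite{Davoudiasl}. The drift and its direction were postulated there, and the
potential behind it was left open. A thermal phase transition after freeze
out can also raise the cross section \cite{Cohen,Huang}; in Ref.~\cite{Cohen}
it precedes nucleosynthesis, so {\it (iii)} is not met. Boddy, Carroll, and
Trodden obtained boosts as large as $10^6$ from a chameleon field
\cite{Boddy}, with a coupling function chosen to grow and a potential that no
symmetry protects. Other approaches keep the couplings fixed and use velocity
dependence \cite{velocity}, or introduce a cosmologically long decay
\cite{decays} or oscillation \cite{oscillations} time.

The obstacle to a coupling that really changes at late times is its effect on
the vacuum energy. A cyclic ${\mathbb Z}_N$ symmetry is known to remove this
effect to high order \cite{ZN}, and has recently been applied to interacting
dark energy \cite{Greljo}. Closest to our work, Delaunay, Lee, Yin, and Yu
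showed that $N$ relics with field-dependent {\it masses} can acquire unequal
abundances without explicit symmetry breaking, and so generate an
unsuppressed finite-density potential \cite{DLYY}. We borrow both ideas. In
Ref.~\cite{DLYY}, however, equilibrium among the species favors the lightest
ones. The relics then hold the field at the minimum of their own potential,
and a separate confining sector is needed to move it.

In this work, we show that when the field controls the annihilation
{\it coupling}, freeze out can leave it at the maximum instead. The relics
then drive their own coupling upward, starting at matter-radiation equality.
No potential is put in by hand, no mass is matched to the Hubble scale, and
the initial field value is not tuned. To our knowledge, this is the first
radiatively stable model of time-varying couplings that meets
{\it (i)}--{\it (iii)}. Our main result is Eqs.~(\ref{early}) and
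(\ref{late}). These are derived analytically, using tree level cross sections
and the standard leading order relic abundance. The size of loop effects
and the comparisons with data are estimates, and are marked as such.

Let $\theta$ be an angular field and define $\theta_k=\theta+2\pi k/N$, for
$k=0,\dots,N-1$. Each of $N$ sectors contains three SM singlet Dirac fermions:
the DM particle $\chi_k$, a lighter state $\psi_k$ with lepton number, and a
lighter state $\xi_k$ with baryon number. Below a cutoff $\Lambda$, we take
\begin{align}
{\cal L}={}&\frac{f^2}{2}(\partial\theta)^2+\sum_k\Big[
\bar\chi_k\big(i\partial\!\!\!\slash-m-m\delta\cos\theta_k\big)\chi_k
\nonumber\\
&+G_\ell\sin\frac{\theta_k}{2}\,(\bar\chi_k\gamma^\mu\chi_k)
(\bar\psi_k\gamma_\mu\psi_k)\nonumber\\
&+G_h\,(\bar\chi_k i\gamma_5\chi_k)(\bar\xi_k i\gamma_5\xi_k)\Big],
\label{L}
\end{align}
together with kinetic and mass terms for $\psi_k$ and $\xi_k$. We assume
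$0<\delta\ll1$. This sign, which makes the most weakly coupled species the
heaviest, is a discrete input of the model.

As in secluded models \cite{secluded}, the sectors meet the SM only through
decays. Four-fermion operators of scale $\Lambda_d\sim30$~TeV give
$\psi_k\to\mu^-e^+\nu_\mu$ and $\xi_k\to udd$. For masses near 200~GeV, the
widths are of order $10^{-11}$~GeV, far above the Hubble rate $H$ at freeze
out. These decays keep every sector at the SM temperature.\footnote{The masses
of $\psi_k$ and $\xi_k$ are also modulated at $\ord{\delta}$. This splits the
partners by much more than their widths, so each decays independently. The
lepton flavor numbers of $\psi_k$ forbid its mixing with neutrinos.} Conversion
between DM species and scattering on nuclei vanish as $\Lambda_d\to\infty$, and
are negligible. Each $\chi_k$ is stable by its own particle number.

The theory is invariant under $\theta\to\theta+2\pi/N$ combined with a cyclic
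permutation of the sectors. The sign acquired by $\sin(\theta_k/2)$ after a
full cycle is undone by charge conjugation of that $\chi_k$, since only its
vector current is odd. This symmetry forbids a constant term in the leptophilic
coupling, so its zero is not a tuning. A reflection $\theta\to-\theta$ likewise
forbids $\sin\theta_k$ in the masses.

It follows that the vacuum energy and all SM parameters have period $2\pi/N$
in $\theta$. Each $G_\ell$ vertex carries $e^{\pm i\theta/2}$, and each
insertion of $\delta$ carries $e^{\pm i\theta}$. Hence, to all orders in
perturbation theory, these quantities depend on $\theta$ only through terms
\beq
G_\ell^{2j}\,\delta^{\,l},\qquad j+l\ge N .
\label{rule}
\eeq
Two $G_\ell$ vertices add two loops. Power counting then gives the estimate
\beq
V\sim\frac{N\Lambda^4}{16\pi^2}\,\epsilon^N\cos N\theta,\qquad
\epsilon=\left(\frac{G_\ell\Lambda^2}{32\pi^2}\right)^2,
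\label{V}
\eeq
where we have taken $\delta\sim\epsilon$, its radiatively generated size.
We chose purely fermionic sectors because, with a cutoff, their perturbation
series has no factorial growth that would spoil \eq{V} \cite{convergence}.
We drop $V$ for now and check this below. The equilibrium free energy obeys the
same selection rule, so $\theta$ keeps its primordial value $\theta_i$ through
freeze out.

Let $\sigma(\theta_k)$ denote one half of $\vev{\sigma v}$ for
$\chi_k\bar\chi_k$ annihilation, which is the quantity to be compared with
$\sth$. Both channels are $s$-wave. Neglecting $\delta$ and final state masses,
\beq
\sigma(\theta)=\sigma_h+\sigma_\ell\sin^2\frac\theta2
=\frac{\sigma_\ell}{2}\,(\cosh\eta-\cos\theta),
\label{sigma}
\eeq
with $\sigma_\ell=G_\ell^2m^2/2\pi$, $\sigma_h=G_h^2m^2/4\pi$, and
$\sinh^2(\eta/2)=\sigma_h/\sigma_\ell$. Corrections that only rescale
$\sigma_\ell$ and $\sigma_h$ do not affect what follows.

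Write $\vartheta_k=\theta_i+2\pi k/N$ and $\sigma_k=\sigma(\vartheta_k)$. The
species freeze out independently, with densities $n_k\propto1/\sigma_k$ at
leading order in $T_{fo}/m\approx1/25$ \cite{KT}. Their fractions are
\beq
w_k=\frac{1}{\sigma_kS(\theta_i)},\qquad
S(\theta)\equiv\sum_k\frac1{\sigma(\theta_k)},
\label{w}
\eeq
and the observed abundance requires $S(\theta_i)=1/\sth$. After the field has
moved by $\Delta=\theta-\theta_i$, the annihilation signal is that of a single
WIMP with cross section $B\sth$, where
\beq
B=\frac1{\sth}\sum_kw_k^2\,\sigma(\vartheta_k+\Delta)
=\frac{1}{S(\theta_i)}\sum_k\frac{\sigma(\vartheta_k+\Delta)}{\sigma_k^2}.
\label{B}
\eeq
Note that $B=1$ at $\Delta=0$.

Two properties hold for more general profiles than \eq{sigma}. First, for any
positive periodic $\sigma$, the Cauchy--Schwarz inequality gives
$S(\theta_i)^2\le S(\theta)\sum_k\sigma(\vartheta_k+\Delta)/\sigma_k^2$, that is
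\beq
B\ge S(\theta_i)/S(\theta).
\label{CS}
\eeq
Since $S$ has period $2\pi/N$, a shift by any multiple of $2\pi/N$, in either
direction, gives $B\ge1$. The direction in which the rate changes is therefore
not an assumption. Freeze out has removed the strongly coupled species, and a
shift hands their couplings to the survivors.

Second, the survivors leave $\theta$ near an unstable point. Their energy
density is $\sum_kn_km(1+\delta\cos\theta_k)$, whose field-dependent part is
\beq
U=\rho_\chi\delta\,|\zeta|\cos\alpha,\qquad
\zeta=\sum_kw_ke^{i\vartheta_k},
\label{U}
\eeq
with $\alpha=\Delta+\alpha_i$ and $\alpha_i=\arg\zeta$. Suppose only that $w_k$
is a decreasing function of $|\vartheta_k|$, taken in $[0,\pi]$. Then $\zeta$
is a positive combination of sums of $e^{i\vartheta_k}$ over sets
$|\vartheta_k|\le t$. Such a set consists of $j\le N$ consecutive points, with
midpoint $\vartheta_c$ obeying $|\vartheta_c|\le\pi/N$. Its sum is
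$e^{i\vartheta_c}\sin(j\pi/N)/\sin(\pi/N)$, a non-negative multiple of
$e^{i\vartheta_c}$. We conclude that
\beq
|\alpha_i|\le\pi/N
\label{hilltop}
\eeq
for every $\theta_i$. The field starts near the top of $U$, because the hill is
built around wherever the field happens to be.

For \eq{sigma}, all sums can be done. With $r=e^{-\eta}$ and $q=r^N$,
\beq
\frac1{\sigma(\theta)}=\frac{2}{\sigma_\ell\sinh\eta}
\sum_{n=-\infty}^\infty r^{|n|}e^{in\theta}.
\eeq
Summing over $k$ keeps $n=jN$ in $S$, and $n=jN-1$ in $\zeta$. The resulting
geometric series give
\begin{align}
S(\theta)&=\frac{2N}{\sigma_\ell\sinh\eta}\,
\frac{\sinh N\eta}{\cosh N\eta-\cos N\theta},\label{S}\\
\zeta&=\frac{r^2-q^2+(1-r^2)\,q\,e^{iN\theta_i}}{r\,(1-q^2)}.\label{zeta}
\end{align}
Thus $\alpha_i$ is in fact exponentially small in $N\eta$. Next, we insert
\beq
\sigma(\vartheta+\Delta)=\sigma\cos\Delta+\frac{d\sigma}{d\vartheta}\sin\Delta
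+\frac{\sigma_\ell}{2}\cosh\eta\,(1-\cos\Delta)
\eeq
into \eq{B}, and find
\beq
B=1+(K-1)(1-\cos\Delta)+J\sin\Delta .
\label{Bexact}
\eeq
Here $K=-\coth\eta\,\partial_\eta\ln S$, at fixed $\sigma_\ell$, and
$J=-\partial_\theta\ln S$. Setting $D=N/\sinh N\eta$, \eq{S} yields
\begin{align}
K&=\coth\eta\left[\coth\eta
+D\,\frac{\cosh N\eta\cos N\theta_i-1}{\cosh N\eta-\cos N\theta_i}\right],
\label{K}\\
J&=\frac{N\sin N\theta_i}{\cosh N\eta-\cos N\theta_i}.
\end{align}
The fraction in \eq{K} lies in $[-1,1]$, and $|J|\le D$. The hadronic part of
$B$ does not depend on time, and equals
\beq
B_h=\frac{\sigma_h}{\sth}\sum_kw_k^2=K\left(1-\frac{1}{\cosh\eta}\right).
\label{Bh}
\eeq
All of the growth is therefore leptonic.

Let us now determine $\Delta$. The field obeys
$f^2(\ddot\theta+3H\dot\theta)=-\partial_\theta U$, in a background that is
standard up to $\ord{\delta}$. Let $a$ be the scale factor and $\Omega_m(a)$ the
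matter fraction. In terms of $d\tau=\sqrt{\Omega_m}\,d\ln a$, this is a damped
pendulum,
\beq
\alpha''+\gamma\,\alpha'=\kappa\sin\alpha,\qquad
\gamma=\frac{3}{2\sqrt{\Omega_m}}\ge\frac32 ,
\label{pendulum}
\eeq
which starts from rest at $\alpha_i$. The constant $\kappa$ is
\beq
\kappa=3\,\delta\,|\zeta|\,\frac{\rho_\chi}{\rho_m}\,\frac{M_P^2}{f^2}
\equiv p\left(p+\frac32\right),
\label{kappa}
\eeq
where $M_P=2.4\times10^{18}$~GeV and $\rho_\chi/\rho_m\simeq0.84$. We take
$p\ge1$ and, by reflection, $\alpha_i>0$. The energy
$E=\alpha'^2/2+2\kappa\cos^2(\alpha/2)$ satisfies $E'=-\gamma\alpha'^2\le0$, so
$\alpha_i\le\alpha\le2\pi-\alpha_i$ at all times.

As $C=a^3H^2\Omega_m$ is constant, \eq{pendulum} can also be written as
\beq
\alpha(a)=\alpha_i+\kappa\,C\int_0^a\frac{da_1}{a_1^4H}
\int_0^{a_1}\frac{da_2}{a_2H}\,\sin\alpha .
\label{volterra}
\eeq
Let $F$ be the increasing solution of the linear problem, in which
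$\sin\alpha\to\alpha$, normalized by $F(0)=1$. The kernel in \eq{volterra} is
positive. By iteration, a function starting from rest at 1 therefore stays above
$F$ if it obeys $u''+\gamma u'\ge\kappa u$, and below $F$ if it obeys the
opposite inequality.

Since $\sin\alpha\le\alpha$, we get at once
\beq
0\le\Delta\le\alpha_i\,(F-1).
\label{upper}
\eeq
For a lower bound, put $u=2\tan(\alpha/2)$. Until $\alpha$ first reaches $\pi$,
\beq
u''+\gamma u'=\kappa u+\tfrac12\,u\,\alpha'^2\sec^2(\alpha/2)\ge\kappa u,
\eeq
and hence $\tan(\alpha/2)\ge X\equiv\alpha_iF/2$.

We must also show that the field does not swing back up the hill. Define
\beq
v(\alpha)=\frac p\omega\sin\omega\alpha,\qquad\omega^2=\frac{2p+3}{8p+3},
\eeq
and let $h(x)=\sin(\alpha\sqrt x)/\sqrt x$, for $0<\alpha\le\pi$. Then
$d^2h/dx^2=\alpha^3j_2(\alpha\sqrt x)/4x$, where the spherical Bessel function
$j_2$ is positive for arguments below 5.7. As $2\pi\omega<4.3$, the function $h$
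is strictly convex on $[\omega^2,4\omega^2]$. Using
$4p\,\omega^2+\frac32\omega^2=p+\frac32$, Jensen's inequality gives
\beq
v\frac{dv}{d\alpha}+\frac32v=p^2h(4\omega^2)+\frac{3p}{2}h(\omega^2)
>\kappa\sin\alpha .
\eeq
By \eq{pendulum}, $\alpha'-v(\alpha)$ then has a negative derivative wherever it
vanishes. It starts negative, so it stays negative. The field thus reaches $\pi$
with $E\le v(\pi)^2/2$, and $E$ never increases afterwards. Combining the two
stages, we have at all times
\beq
\sin^2\frac\alpha2\ge\min\left\{\frac{X^2}{1+X^2},\,1-c_p\right\},
\label{lower}
\eeq
where $c_p=p^2\sin^2(\pi\omega)/(4\kappa\omega^2)$.

It remains to find $F$. With only matter and radiation, and
$y=a/a_{eq}\simeq3400/(1+z)$, the linear equation is
\beq
y(1+y)\frac{d^2F}{dy^2}+\left(2+\frac{5y}2\right)\frac{dF}{dy}=\kappa F .
\eeq
It is familiar from scalar-tensor cosmology \cite{Damour}, where $\kappa<0$ and
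matter drives the field toward least coupling. The regular solution is
$F_0={}_2F_1(-p,p+\frac32;2;-y)$. It stays near 1 until equality and then grows
as $y^p$. Dark energy raises $H$, so $F\le F_0$ by \eq{volterra}. For $z\ge4$ it
raises $H^2$ by under 2\%, and $F$ is at least the matter-radiation solution
with $\kappa\to\kappa/1.02$. That solution exceeds $F_0^{1/1.02}$, because
$u=F_0^{b}$ obeys $u''+\gamma u'\le b\kappa u$ for $0<b<1$. Thus $F\ge F_0^{0.98}$
for $z\ge4$.

As a concrete example, we take
\beq
N=48,\qquad\sigma_\ell=360\,\sigma_h,\qquad\kappa=7,
\label{benchmark}
\eeq
so that $r=0.9$, $q=6.36\times10^{-3}$, and $p=2$. The formulas above give
$84.9<K<96.6$, $|J|<0.62$, $B_h<0.54$, $c_2<0.35$, and
\begin{gather}
1.49\times10^{-3}\,|\sin N\theta_i|\le|\alpha_i|\le1.5\times10^{-3},
\label{seed}\\
F_0=1+\frac72\,y+\frac{21}8\,y^2 .
\end{gather}
Equation~(\ref{CS}) implies $B>0.97$ at all times, and \eq{Bexact} implies
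$B\le1+47.8\Delta^2+0.62\Delta$. At $z=1100$, 600, and 300, \eq{upper} limits
$\Delta$ to 0.054, 0.156, and 0.562, respectively. For {\it every} $\theta_i$ we
then have
\beq
B<\begin{cases}1.2,&z\ge1100,\\ 2.3,&z\ge600,\\ 17,&z\ge300.\end{cases}
\label{early}
\eeq

At $z\le4$, on the other hand, $F>9\times10^5$. If $|\sin N\theta_i|\ge0.003$,
which is true for 99.8\% of the circle, then $X>2$ and \eq{lower} gives
$1-\cos\alpha>1.3$. It follows that $1-\cos\Delta>1.298$ and
$B>1+83.9\times1.298-0.62$. Hence
\beq
109<B<193,\qquad B_h/B<0.5\%\qquad(z\le4).
\label{late}
\eeq
About half of the annihilations are hadronic at early times, and almost none are
today. The logarithmic dependence of $T_{fo}$ on $\sigma_k$, omitted in \eq{w},
amounts to $w_k\propto\sigma_k^{-0.96}$. We estimate that it changes $\alpha_i$ by
about 10\%, and the late boost by a few percent at most.

The outcome does not hinge on the special value $\kappa=7$. For $\kappa=9/2$, one
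has $F_0=\sqrt{1+y}\,(1+7y/4)$ and $c_{3/2}<0.27$. The same steps give
\eq{early}, and $B>100$ for 95\% of initial values. However, a much larger $\kappa$
moves the transition before recombination, and a much smaller one leaves it
unfinished. Thus $f$ must be chosen to within a factor of order unity. This choice
is radiatively stable, but we do not explain it.

Let us now check that \eq{benchmark} is natural for a weak scale WIMP. From
\eq{S}, the relic density requires $\sigma_\ell\simeq910\,\sth$. For $m=500$~GeV,
this means $G_\ell\simeq(390~{\rm GeV})^{-2}$ and
$G_h\simeq(1.4~{\rm TeV})^{-2}$. We take $\Lambda=1.5$~TeV, which is close to the
unitarity limit; lighter DM is more weakly coupled. Then
$\epsilon\approx2\times10^{-3}$, and with $\delta=2\times10^{-3}$, \eq{kappa} gives
$f\simeq6\times10^{16}$~GeV.

For a single species, the same coupling would generate
$V\sim\epsilon\Lambda^4/16\pi^2\sim10^8$~GeV$^4$. This is 45 orders of magnitude
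above the total energy density at recombination. For $N=48$, we need the force from
\eq{V} to be small compared with $\rho_\chi\delta\,\alpha_i$. Conservatively, we use
the present $\rho_\chi\simeq10^{-47}$~GeV$^4$ and the smallest $\alpha_i$ admitted in
\eq{late}. The requirement is then
\beq
\frac{N^2\Lambda^4}{16\pi^2}\,\epsilon^{N}\ll10^{-55}~{\rm GeV}^4,
\eeq
which holds for $\epsilon\lesssim0.03$. Our estimate of $\epsilon$ could thus be low
by an order of magnitude without harm. By \eq{rule}, SM masses and couplings are also
constant up to $\ord{\epsilon^N}$, so atomic clocks and equivalence principle tests
see nothing. Newton's constant does not vary, and the Kasner-like evolution assumed in
Ref.~\cite{Davoudiasl} is not needed. As usual for technical naturalness, we assume
that physics above $\Lambda$ breaks the shift symmetry of $\theta$ only through the
spurions in \eq{L}.

Next, we estimate the effect on the CMB. A constant boost in the range (\ref{late})
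would violate \eq{planck} by a factor of 3 or more. In our case,
\beq
B\le1+7.5\times10^8\,(1+z)^{-3}\qquad(1+z\le3400).
\eeq
For $1+z\le150$, this follows from $B<193$. For larger $z$, the bound on $(B-1)/y^3$
implied by \eq{upper} is convex in $y$, so it is enough to check the two endpoints.
Annihilation of the smooth DM density therefore injects no more energy than an ordinary
thermal WIMP, plus DM decaying with a lifetime of $2\times10^{25}$~s. Planck is
sensitive to lifetimes of only $(1$--$5)\times10^{24}$~s for electrons between 10~GeV
and 1~TeV \cite{SlatyerWu}.

The mean DM mass drops by about $2\delta|\zeta|\simeq0.4\%$ during the transition,
which typically occurs at $z\sim100$--200. The field also mediates a force on DM whose
mean strength, relative to gravity, is
$2(\delta|\zeta|M_P/f)^2\sin^2\alpha\approx0.01\sin^2\alpha$. This is appreciable for
only about one $e$-folding. For comparison, Planck and DESI data allow a strength of
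$0.004\pm0.002$ acting ever since equality, and with it a mass drift of a few percent
\cite{Bottaro}. We therefore expect these effects to be acceptable, though we have not
performed a likelihood analysis.

In a halo with Newtonian potential $\Phi$, the field is displaced by at most
$2\delta(M_P/f)^2|\Phi|\approx6|\Phi|$, so galaxies share the cosmological value of $B$.
Inflationary fluctuations $H_I/2\pi f$ are negligible, both as isocurvature and in
comparison with $\alpha_i$, if the inflationary Hubble scale is
$H_I\lesssim10^{10}$~GeV. Local cosmic ray and gamma ray limits apply just as they would
to a constant cross section $B\sth$. Depending on the final states, they may call for a
smaller boost, which is obtained by raising $\eta$. We do not claim a fit to the positron
data.

The mechanism admits variations. If the hadronic channel is absent, the limit $\eta\to0$
of \eq{K} gives, at $\Delta=\pi$,
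\beq
B=\frac{N^2-1}{3}+N^2\cot^2\frac{N\theta_i}{2}.
\eeq
This exceeds 100 for every $\theta_i$ once $N\ge18$. The large $N$ needed for radiative
stability then supplies the boost by itself, with no hierarchy between channels. One may
also return to the geometry of Ref.~\cite{Davoudiasl}, with $N$ equally spaced DM walls
sliding past the leptons on a circle. Equations~(\ref{CS}), (\ref{hilltop}),
(\ref{upper}), and (\ref{lower}) do not use the shape in \eq{sigma}. They apply to
Gaussian overlaps as well, provided the mass is modulated as in \eq{L}. We have not
constructed such a 5D completion.

To summarize, we have shown that a late growth of leptophilic DM couplings can be both
technically natural and dynamically derived. A cyclic symmetry removes the vacuum
potential, freeze out selects the weakly coupled species, and their density pushes the
field toward strong coupling once matter dominates. In an explicit model, a relic that is
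thermal at recombination annihilates over 100 times faster today, almost entirely into
leptons, for nearly all initial conditions. The accompanying sub-percent drop in the DM
mass during the dark ages offers an independent cosmological test.

\end{document}
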